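\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RPP}{\mathbb{RP}^{2}}
\newcommand{\CPP}{\mathbb{CP}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\conj}{conj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\title[Rigid isotopy classification of nodal quintics in $\RPP$]{Rigid isotopy classification of nodal curves of degree $5$ in the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a complete system of rigid isotopy invariants for real nodal curves of degree $5$ in $\RPP$, of any genus, irreducible or not. The invariants are the isotopy type of the real point set, the topological type of the complex conjugation on the curve, and the position of the curve with respect to a line through two of its ovals.

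The union of the quintic with such a line is a sextic, and the nodes determine faces of two hyperbolic polyhedra attached to the corresponding $K3$ surface. We recognize these faces from homology modulo $2$ and from the order of the ovals and nodes in the plane, without computing the polyhedra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Hilbert's 16th problem concerns the possible positions of a real algebraic curve of given degree in $\RPP$. A finer question is to decide when two curves can be deformed into each other. For curves whose only singular points are nodes, the natural deformations are the \emph{rigid isotopies}, that is, the paths of real nodal curves with a fixed degree and a fixed number of nodes. Both real and imaginary nodes are counted. For degree $4$, see \cite{Gud}.

In degree $5$, Kharlamov \cite{Kha} classified the curves with at most one node, and Polotovsky \cite{Pol} related the class of a non-singular quintic to its position with respect to a line. At the other extreme are the rational quintics, which have six nodes. Their isotopy types were listed by Itenberg, Mikhalkin and Rau \cite{IMR}, and Jaramillo Puentes \cite{JP} classified them up to rigid isotopy by means of dessins. As far as we know, irreducible quintics with two to five nodes have not been classified. In degree $6$, the homological type determines the deformation class when no singular point is real \cite{N1,Jo1,DI}. This fails in the presence of real nodes, and the classifications of Itenberg \cite{It} and Josi \cite{Jo2} rely on fundamental polyhedra of reflection groups.

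\vskip10pt

We treat all real nodal quintics. Smooth the real nodes of such a curve $C$ so as to obtain as many ovals as possible, and let $l$ be their number. If $l\geq2$, some line meets two of the ovals and leaves all the others on one side. We call it an \emph{axis}; it determines a numbering of the ovals. Theorem~\ref{thm:main} states that \emph{two real nodal quintics $C$ and $C'$ are rigidly isotopic if and only if there is a homeomorphism $F$ of $\RPP$ with $F(\R C)=\R C'$ such that}
\begin{enumerate}
\item \emph{the restriction of $F$ to $\R C$ extends to an orientation preserving homeomorphism $\C C\to\C C'$ that commutes with the conjugation and agrees with $F$ on the local orientations at the isolated real points;}
\item \emph{if $l\geq2$, then $F$ takes an axis to an axis, up to moving it across nodes, and preserves the numbering of the ovals.}
\end{enumerate}
For irreducible curves, condition (1) says that $C$ and $C'$ have the same genus, the same type and, in type~I, the same complex orientation. Condition (2) cannot be omitted. The theorem gives complete invariants; we do not list all the classes, except for the $99$ classes of irreducible quintics without hyperbolic nodes.

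The idea of adding a line to a real quintic in order to obtain a $K3$ surface goes back, to our knowledge, to \cite{Kha}; the complex moduli of such pairs were studied by Laza \cite{La}. The interpretation of real nodes as faces of polyhedra is due to Itenberg \cite{It}, and Lemma~\ref{lm:slide} is modelled on his contraction of empty ovals. Our use of discriminant forms follows Nikulin \cite{N2} and Josi \cite{Jo1}, and perturbations with bridges are a variant of the smoothing diagrams of \cite{IMR}. The new ingredient is the choice of the line. It makes both real forms of the $K3$ surface have large enough genus for most vanishing cycles to be determined by their classes modulo $2$. The remaining ones are matched by reflections.

\vskip10pt

Section~\ref{ch:k3} collects the known facts about lattices and $K3$ surfaces that we use.

Section~\ref{ch:pol} contains two statements on fundamental polyhedra. The first compares congruent vectors, and the second describes the walls inside a face.

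In Section~\ref{ch:lines} we introduce axes, show that they can be moved across nodes, and describe the vanishing cycles of a quintic with an axis.

Section~\ref{ch:deg5} contains the classification theorem and its consequences.

\section{Sextic curves and $K3$ surfaces}\label{ch:k3}

\subsection{Lattices}

Let $E$ be a non-degenerate even lattice. A \emph{root} is a vector of square $-2$, and $\rho_v$ denotes the reflection in a vector $v$. The group $\discr E=E^\vee/E$ carries a quadratic form $q$ with values in $\Q/2\Z$. If it has exponent at most $2$, then $E$ is \emph{$2$-elementary}. In this case the \emph{characteristic element} $w\in\discr E$ is defined by $w\cdot a=q(a)\bmod\Z$ for all $a$, and $q(w)$ is half the signature of $E$ modulo $2$.

\begin{thm}[{\cite[\S3.6]{N1}}]\label{thm:nik}
The discriminant form of a $2$-elementary lattice is determined by its order, by the signature of the lattice, and by whether $w=0$. If two indefinite $2$-elementary lattices have the same rank and signature, then every isometry of their discriminant forms is induced by an isometry of the lattices.
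\end{thm}

\begin{thm}[Witt's theorem, \cite{N2,Wood}]\label{thm:witt}
Let $U$, $U'$ be subgroups of two isomorphic discriminant forms of $2$-elementary lattices. An isometry $\varphi\colon U\to U'$ extends to an isometry of the forms if either $w\notin U$ and $w'\notin U'$, or $w\in U$ and $\varphi(w)=w'$.
\end{thm}

If $E$ is hyperbolic, a \emph{chamber} is a closed fundamental polyhedron, in one half of the positive cone, for the group generated by the reflections in roots. Its \emph{simple roots} are the roots that define its facets and are non-negative on it. Distinct simple roots have non-negative product, and pairwise orthogonal simple roots define a face. Reflections in roots and $-1$ act trivially on $\discr E$. Hence the isometry in Theorem~\ref{thm:nik} can be chosen to match two given chambers.

\subsection{Involutions}

Let $X$ be a $K3$ surface and $\Lambda=H_2(X;\Z)$. Smith theory gives the following statement.

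\begin{thm}[see \cite{DK,DIK}]\label{thm:smith}
Let $\gamma$ be a real structure on $X$ or the deck involution of a double covering of a rational surface, with fixed set $X^\gamma\neq\emptyset$. Then $z\cdot\gamma z\equiv z\cdot[X^\gamma]\bmod2$ for all $z\in\Lambda$. There is a natural isomorphism
\[
\{z\in\Lambda\mid\gamma z=-z\}/(1-\gamma)\Lambda\longrightarrow H_1(X^\gamma;\Z/2)
\]
preserving the intersection forms modulo $2$. It takes the class of an invariant surface whose orientation is reversed by $\gamma$ to the class of its fixed circles.
\end{thm}

Let $c$ be a real structure with $X^c\neq\emptyset$. The invariant lattice $E=\Lambda^c$ is hyperbolic and $2$-elementary. Its rank and the order of $\discr E$ are determined by the topology of $X^c$ \cite{N1}. The map $z\mapsto(z+cz)/2$ sends $\Lambda$ onto $E^\vee$, and the image of $z$ represents $w$ if and only if $z+cz\equiv[X^c]\bmod2$.

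A real holomorphic $2$-form has a class $\omega_++i\omega_-$ with $c\,\omega_\pm=\pm\omega_\pm$. We orient $X^c$ by the real part of the form, and we let $P$ be the chamber of $E$ containing $\omega_+$. After a hyperk\"ahler rotation and a small deformation, $c$ is holomorphic and $P$ is the nef cone. This gives the next theorem.

\begin{thm}[{see \cite[Chapter 2]{AN} and \cite{DIK}}]\label{thm:dpn}
The class of a spherical component of $X^c$ is a simple root of $P$. Suppose that $X^c$ consists of a surface of genus $g\geq1$, of class $B$, and of $k$ spheres, of classes $s_j$. Then $Y=X/c$ is a rational surface. Let $E^0\subset E$ be the pull-back of $H_2(Y;\Z)$, on which all products are even.
\begin{enumerate}
\item The lattice $E$ is generated by $E^0$, $B$ and the $s_j$. If $k=0$, then $E=E^0$ and $B$ is the pull-back of $-K_Y$.
\item Every simple root $x$ other than the $s_j$ lies in $E^0$, and $x\cdot(B+\sum s_j)=2$.
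\item We have $B^2=2g-2$, and $B$ is non-negative on all simple roots. The class $B$ and the set of the $s_j$ depend only on the pair $(E,P)$.
\end{enumerate}
\end{thm}

\subsection{Periods}

A real sextic divides $\RPP$ into two \emph{halves}, according to the sign of its equation. Each half is the image of the fixed set of one of the two real structures on the double plane.

Let $h\in\Lambda$ have square $2$, and let $c$ be an involution of $\Lambda$ with $ch=-h$ and $\Lambda^c$ hyperbolic. A \emph{period} is a pair $\omega=(\omega_+,\omega_-)$ of vectors of positive square in $h^\perp\otimes\R$, each taken up to scale, such that $c\,\omega_\pm=\pm\omega_\pm$ and no isotropic vector $y\in\Lambda$ with $y\cdot h=1$ is orthogonal to $\omega$. Let $R(\omega)$ be the finite system of the roots orthogonal to $h$ and $\omega$. The Torelli theorem and the surjectivity of the period map give the following correspondence.

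\begin{thm}[see \cite{N1,It,Deg,DI}]\label{thm:per}
Real sextics with simple singularities and a chosen half, up to real projective transformations, correspond bijectively to quadruples $(\Lambda,h,c,\omega)$, up to isometry and up to replacing $c$ by an involution that differs from it by an element of the Weyl group of $R(\omega)$. The components of $R(\omega)$ correspond to the singular points of the sextic $A_\omega$ and are spanned by their vanishing cycles.

For fixed $(\Lambda,h,c)$, the curve $A_\omega$ can locally be chosen to depend continuously on $\omega$, and the family is equisingular where $R(\omega)$ is constant. Every real perturbation of $A_\omega$ is obtained in this way, for a suitable choice of $c$.
\end{thm}

Since $PGL_3(\R)$ is connected, projectively equivalent curves are rigidly isotopic.

\section{Polyhedra}\label{ch:pol}

\subsection{Congruent vectors}

We keep the notation of Theorem~\ref{thm:dpn}.

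\begin{df}
An \emph{inner root} is a simple root of $P$ orthogonal to all the $s_j$. A \emph{mirror} is a vector $\alpha\in E$ with $\alpha^2=-4$, $\alpha\cdot E\subset2\Z$ and $\rho_\alpha(P)=P$.
\end{df}

By Theorem~\ref{thm:dpn}, an inner root $x$ satisfies $x\cdot B=2$ and $x\cdot E\subset2\Z$, and a mirror is orthogonal to $B$. Thus an inner root or a mirror $y$ has a class $y/2\in\discr E$.

\begin{lm}\label{lm:rigid}
Let $(y_i)$ and $(y_i')$ be two sequences, each consisting of pairwise orthogonal inner roots and mirrors, with $y_i\equiv y_i'\bmod2E$. Suppose that one of the following holds:
\begin{enumerate}
\item $g\geq3$;
\item $g=2$ and $k=0$;
\item $g=1$, $k=0$, and the $y_i$ are mirrors, linearly independent modulo $2E$.
\end{enumerate}
Then some isometry of $E$, preserving $P$ and trivial on $\discr E$, takes each $y_i$ to $\pm y_i'$. In case \textup{(1)} it can be taken to be the identity. For $g\geq2$, congruent mirrors are equal up to sign.
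\end{lm}

\begin{proof}
Congruent vectors $y_i$, $y_i'$ are of the same kind, since $q(y_i/2)=q(y_i'/2)$. Let first $g\geq2$, so that $B^\perp$ is negative definite.

Suppose that two mirrors $\alpha\neq\pm\alpha'$ are congruent. Then $y=(\alpha-\alpha')/2$ and $y'=(\alpha+\alpha')/2$ are non-zero vectors of $B^\perp$ with $y^2+y'^2=-4$. Hence they are roots, and $\alpha\cdot\alpha'=0$. We get $\rho_\alpha(y)=-y'$ and $\rho_{\alpha'}(y)=y'$. This is impossible, since both reflections preserve the set of roots that are non-negative on $P$.

Suppose that two inner roots $x\neq x'$ are congruent, and put $y=(x-x')/2\in B^\perp$. The projections of $x$ and $x'$ to $B^\perp$ have square $-2-\frac2{g-1}$, so $|y^2|\leq2+\frac2{g-1}$. If $y$ were a root, one of the equalities $x=x'+2y$ and $x'=x+2(-y)$ would decompose a simple root into roots non-negative on $P$. Hence $y^2\leq-4$. This forces $g=2$ and makes the two projections opposite, that is, $x'=2B-x$. Case (1) follows.

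In case (2), $B$ lies in the interior of $P$, so the isometry $z\mapsto(z\cdot B)B-z$ preserves $P$. It is trivial on $\discr E$, negates the mirrors, and takes an inner root $x$ to $2B-x$. For orthogonal inner roots we have $x_1\cdot(2B-x_2)=4$. Therefore either this isometry or the identity works for the whole sequence.

In case (3), we divide the form by $2$, so that $E$ is unimodular. The vector $B$ is primitive, isotropic and characteristic, and $B^\perp/\Z B\cong E_8$. No vector of square $-1$ is orthogonal to $B$, so every isometry fixing $B$ preserves $P$. Congruent roots of $E_8$ are equal up to sign. Hence we may assume that $y_i'=y_i-2n_iB$ with $n_i\in\Z$.

By linear independence there is $\nu\in E$ with $\nu\cdot y_i\equiv n_i\bmod2$ and $\nu\cdot B\in\{0,1\}$. Adding multiples of the $y_j$ to $\nu$, we obtain $\nu\cdot y_i=n_i$. If $\nu\cdot B=0$, take the transvection
\[
z\longmapsto z+2(z\cdot B)\nu-2(z\cdot\nu)B-2\nu^2(z\cdot B)B,
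\]
which sends $y_i$ to $y_i'$. If $\nu\cdot B=1$, take the isometry equal to $1$ on the unimodular sublattice $\Z\nu+\Z B$ and to $-1$ on its complement, which sends $y_i$ to $-y_i'$. Both isometries fix $B$ and are congruent to the identity modulo $2$.
\end{proof}

\subsection{Walls}\label{ss:walls}

The $K3$ surface of a non-singular real quintic with a transversal real line carries five exceptional classes $e_1,\dots,e_5$ and the class $\lambda=(h-\sum e_i)/2$ of the curve over the line. They generate the invariant lattice $M$ of the deck involution $\tau$. The roots of $M$ orthogonal to $h$ are the $\pm e_i$. A real structure $c$ commutes with $\tau$, and $-c$ permutes the $e_i$. We put
\[
T=M^\perp,\qquad c_+=c,\quad c_-=c\tau,\qquad E_\pm=\Lambda^{c_\pm},\qquad T_\pm=E_\pm\cap T.
\]
Thus $c=\pm1$ on $T_\pm$. If the five intersection points are real, then $E_\pm=T_\pm$.

Every pair of vectors $\omega_\pm\in T_\pm\otimes\R$ of positive square is a period. Indeed, suppose that $y\perp\omega$ is isotropic and $y\cdot h=1$. Then $r=h-2y\in R(\omega)$ has even product with each $e_i$ and odd product with $\lambda$. This forces $r=\pm e_i$, whereas $(h\mp e_i)/2\notin M$. The sextic $A_\omega$ is the union of a quintic $C_\omega$ and of a line $L_\omega$ determined by $M$ \cite{La}.

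Fix chambers $P_\pm$ of $E_\pm$, and consider the periods $\omega\in P_+\times P_-$ orthogonal to $M$.

\begin{df}
A root of $T_\pm$ is \emph{glued} if it equals $v\pm cv$ for some $v\in T$. A root system $R=R(\omega)$ is \emph{good} if its components have type $A_1$ or $D_4$ and it contains no glued root. Its \emph{face} $\cF(R)$ is the set of the periods as above that are orthogonal to $R$ and to no root of $E_+$ or $E_-$ outside $R$.
\end{df}

The set $\cF(R)$ is convex. The periods in it with $R(\omega)\neq R$ form a locally finite union of linear sections. Those of codimension one are called \emph{walls}.

\begin{prop}\label{prop:walls}
Let $R$ be good. The quintics $C_\omega$ with $\omega\in\cF(R)$ and $R(\omega)=R$ are all connected by real equisingular deformations.

Suppose moreover that $c=-1$ on $M$, and that $R$ consists, up to sign, of the $e_i$ and of at most one root from each of $T_+$ and $T_-$. Then the only degeneration at a generic point of a wall is a simple tangency of $L_\omega$ and $C_\omega$.
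\end{prop}

\begin{proof}
Two of the given periods are joined by a path in $\cF(R)$ that crosses walls at generic points and has $R(\omega)=R$ elsewhere. Let $W$ be the span of $R$. At a generic point of a wall the rank of the root system grows by one. It has a unique component $R_1\not\subset W$, which is therefore invariant under $c$ and $\tau$. The line orthogonal to $W$ in the span of $R_1$ lies in $T_+\otimes\R$ or $T_-\otimes\R$. By symmetry, assume that it lies in $T_+\otimes\R$.

The Dynkin diagram of $R_1\cap R$ is obtained from that of $R_1$ by removing a vertex. Hence the pair $(R_1,R_1\cap R)$ is one of
\[
(A_1,\emptyset),\quad(D_4,3A_1),\quad(D_6,D_4+A_1),\quad(A_2,A_1),\quad(D_3,D_2),\quad(D_5,D_4),
\]
where $D_3=A_3$ and $D_2=2A_1$. In the first three cases the orthogonal line contains a root. This root lies in $T_+$, contrary to the definition of $\cF(R)$.

In the fourth case a new root has the form $v=(r+u)/2$, with $r\in R$ and $u\in T_+$, and $r$ lies in $T_+$, $T_-$ or $M$. If $r\in T_+$, then $v\in T_+$, which is excluded. If $r\in T_-$, then $r=v-cv$ is glued. If $r=\pm e_i$, then $r=v+\tau v$ has even product with $\lambda$, which is false.

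In the last two cases write the roots of $R_1=D_n$ as $\pm\epsilon_i\pm\epsilon_j$, with $\epsilon_n\perp W$. Then $c$ and $\tau$ act by signed permutations, with $c\epsilon_n=\epsilon_n=-\tau\epsilon_n$. We claim that they are diagonal. Put $v=\epsilon_n+\epsilon_i$. If $\tau\epsilon_i=\pm\epsilon_j$ with $j\neq i$, then $v+\tau v$ is a root of $M$, which we have just excluded. So $\tau$ is diagonal. Suppose that $c\epsilon_i=\pm\epsilon_j$ with $j\neq i$. If $\tau\epsilon_i=-\epsilon_i$, then $v-cv$ is a glued root of $R$. If $\tau\epsilon_i=\epsilon_i$, then $\epsilon_i+c\epsilon_i$ is a $c$-invariant root of $M\cap h^\perp$, and there is none. The claim is proved.

The sign change of $\epsilon_{n-1}$ and $\epsilon_n$ lies in the Weyl group of $R_1$, so it is an isometry of $\Lambda$ fixing $h$. It commutes with $c$ and $\tau$, preserves $R$, and acts on $W^\perp$ as the reflection in the wall. By Theorem~\ref{thm:per}, the quintics at symmetric points on the two sides of the wall are projectively equivalent. This proves the first statement.

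Under the additional hypothesis only $(D_3,D_2)$ occurs, and both roots $\epsilon_1\pm\epsilon_2$ are eigenvectors of $c$ and $\tau$. As the action is diagonal, they lie in the same one of $M$, $T_+$, $T_-$, hence in $M$. Thus two points of $C_\omega\cap L_\omega$ merge into a point of type $A_3$.
\end{proof}

\section{Curves in $\RPP$ and lines}\label{ch:lines}

\subsection{Maximal perturbations and axes}

Let $C$ be a real nodal quintic, possibly reducible or non-singular. A real node is \emph{hyperbolic} if its branches are real and \emph{elliptic} otherwise. By Brusotti's theorem \cite{Bru}, the nodes can be smoothed independently. A \emph{perturbation} of $C$ is a nearby non-singular real quintic $C_\circ$ in which every elliptic node has become an oval. Its real point set consists of a pseudoline $J$ and of ovals. Each hyperbolic node leaves a short arc with its ends on $\R C_\circ$, called a \emph{bridge}.

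The perturbation is \emph{maximal} if the number $l$ of its ovals is as large as possible. We fix a maximal perturbation and speak of its ovals and bridges as those of $C$.

\begin{lm}\label{lm:loop}
Every bridge joins two different components of $\R C_\circ$.
\end{lm}

\begin{proof}
Contracting a bridge with both ends on one component gives either two circles crossing once or one circle with a self-crossing. In the first case both circles are one-sided and all other components are ovals, which is impossible in odd degree. In the second case the other smoothing of the crossing gives two circles, which contradicts maximality.
\end{proof}

A \emph{center} of an empty oval is the elliptic node from which it arises, if there is one. Otherwise it is any point of the corresponding component of $\RPP\setminus\R C$. By B\'ezout's theorem, no line meets three ovals, and ovals can be nested only if $l=2$.

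\begin{df}
An \emph{axis} of $C$ is a real line $L$, transversal to $C$ away from the elliptic nodes, which meets $J$ in one point, meets $\min(l,2)$ ovals in two points each, and leaves all other ovals in one component $D$ of $\RPP\setminus(J\cup\R L)$.

The ovals met by $L$ are denoted by $O_1$ and, if $l\geq2$, by $O_2$, in a chosen order. Rotate $L$ about a center of $O_1$ so that its points on $O_2$ move into $D$. The other ovals are denoted by $O_3,\dots,O_l$ in the order in which the line meets them.
\end{df}

\begin{lm}\label{lm:exist}
An axis exists if $l\geq1$, and also if $l=0$ and $C$ is irreducible and singular.
\end{lm}

\begin{proof}
If $l=0$, all nodes are imaginary. The line through two conjugate nodes meets $C$ in one more point, and a generic real line close to it is an axis.

If $l=1$, consider the lines through a center of the oval. Suppose that all of them meet $C$ only in real points. Then no real branch is tangent to the pencil. Smoothing the hyperbolic nodes transversally to the pencil gives two nested ovals, contrary to $l=1$. So some generic line of the pencil has imaginary intersection points, and it is an axis.

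If $l=2$, take a generic line through centers of the empty ovals.

Let $l\geq3$. The preimage of $J$ divides $S^2$ into two antipodal disks $\Delta$ and $-\Delta$. Lift generic centers of the ovals to points $x_i\in\Delta$. The great circle through $x_i$ and $x_j$ meets $\Delta$ in a half circle, so the short arc $x_ix_j$ lies in $\Delta$. No three of the points lie on a great circle. If $0$ were in the convex hull of $x_1,\dots,x_4$, the arc $x_1x_2$ would meet the antipode of the arc $x_3x_4$, which lies in $-\Delta$. Hence all the $x_i$ lie in an open hemisphere, and any edge of their convex hull gives an axis.
\end{proof}

\subsection{Slides}

\begin{df}
Consider a pseudoline that meets the components of $\R C_\circ$ as an axis does. A \emph{slide} moves it across a hyperbolic node through an empty triangle. The vertices of the triangle are the node and two points of the pseudoline, lying on the two components that the corresponding bridge joins.
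\end{df}

\begin{lm}\label{lm:slide}
Let a pseudoline be obtained from an axis $L$ of $C$ by a slide. Then some rigid isotopy of $C$ carries this pseudoline, up to isotopy, to an axis with the same numbering of the ovals.
\end{lm}

\begin{proof}
We shrink the triangle to a point. Let $\omega$ be the period of the sextic $C\cup L$, for the half containing the triangle. Put $R=R(\omega)$, and let $W$ be its span. Among the involutions allowed by Theorem~\ref{thm:per}, choose $c$ preserving a Weyl chamber of $R$. The roots $r_1,r_2,r_3$ of the three vertices are then invariant. Hence the triangle becomes an oval of the non-singular sextics with periods close to $\omega$. Let $P\ni\omega_+$ be the chamber of $\Lambda^c$ of one of these sextics, and let $s$ be the class of the sphere over this oval.

By Theorem~\ref{thm:dpn}, $s$ is a simple root. So are the $r_i$, with suitable signs. We have $s\cdot r_i=1$, and $s$ is orthogonal to the other components of $R$. The root $u=2s+r_1+r_2+r_3$ is thus orthogonal to $R$ and $h$. It satisfies $u\cdot s=-1$ and is non-negative on all other simple roots. Consider
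\[
\omega(t)=(\omega_++tu,\ \omega_-),\qquad0\leq t\leq t_1=s\cdot\omega_+ .
\]
These pairs are orthogonal to $M$, so they are periods by the argument of Section~\ref{ss:walls}, and their sextics contain a line. The vector $\omega_++tu$ stays in $P$. The simple roots orthogonal to it do not change, except that $s$ is added at $t=t_1$.

After a small equisingular deformation we may assume that $\omega_-$ is generic among the anti-invariant vectors orthogonal to $h$ and $W$. Then $v-cv\in W$ for every $v\in R(\omega(t))$. Choose a Weyl chamber of $R(\omega(t))$ by a generic linear form vanishing on $W$, perturbed so as to induce the invariant chamber of $R$. This chamber is $c$-invariant. Its simple roots outside $R$ are independent modulo $W$, where $c$ acts trivially, so they lie in $\Lambda^c$. It follows that $R(\omega(t))=R$ for $t<t_1$, and that $R(\omega(t_1))$ is generated by $R$ and $s$.

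Thus the sextics are equisingular for $t<t_1$. At $t=t_1$ the area $s\cdot(\omega_++tu)$ over the triangle vanishes, its three vertices merge into an ordinary triple point, and nothing else changes. One of the three branches is the line, so the quintic is still nodal, with the same number of nodes. It remains to move the line slightly to the other side of the node, keeping it through the elliptic node that it may contain.
\end{proof}

\subsection{Vanishing cycles}\label{ss:van}

Let $L$ be an axis of $C$, and let $X$ be the $K3$ surface of $C_\circ\cup L$. We use the notation of Section~\ref{ss:walls}. Let $H_\pm$ be the halves, viewed in the plane blown up at $C_\circ\cap L$, and let $X_\pm=X^{c_\pm}$ be their doubles. We label them so that $H_+$ contains the disks bounded by $O_3,\dots,O_l$. Put
\[
g=\min(l,2)+1,\qquad k=\max(l-2,0).
\]
The component of $H_\pm$ adjacent to $L$ consists of $g$ disks joined by $2g-1$ bands, with $k$ holes in the case of $H_-$. Hence $X_+$ consists of a surface of genus $g$ and of $k$ spheres $s_3,\dots,s_l$, and $X_-$ is connected of genus $g+k$.

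Let $P_\pm$ be the chambers containing the period of $C_\circ\cup L$. The period $\omega$ of $C\cup L$ also lies in $P_+\times P_-$. The system $R=R(\omega)$ is spanned over $\Q$ by the $e_i$ and by the following vanishing cycles.

\begin{enumerate}
\item[(a)] A bridge lying in $H_\mp$ gives a simple root of $P_\pm$ in $T_\pm$, which we also call a bridge. On the vanishing sphere, $c_\pm$ fixes the two ends of the bridge and $c_\mp$ fixes the double of the bridge. The bridge is \emph{outer} if it has an end on some $O_j$ with $j\geq3$, and \emph{inner} otherwise. Inner bridges are inner roots, and all outer bridges lie in $T_+$.
\item[(b)] An elliptic node giving the oval $O_j$, $j\geq3$, has the vanishing cycle $s_j$.
\item[(c)] A pair of imaginary nodes gives two orthogonal roots $v,cv\in T$.
\item[(d)] An elliptic node on $L$ gives a system $D_4$. It contains two of the $e_i$, say $e_1$ and $e_2$, and two orthogonal roots $v,v'\in T$, with $e_1+e_2+v+v'\in2\Lambda$. Two of the three branches are conjugate, so $c$ does not act on $D_4$ as an element of the Weyl group. Hence $v'=\pm cv$.
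\end{enumerate}

In (c) and (d), the vector $v\pm cv$ is a mirror of $P_\pm$. Indeed, it has square $-4$ and even products with $E_\pm$, and its reflection fixes $\omega_\pm$ and all the roots of $E_\pm$ orthogonal to $\omega_\pm$. For the same reason, two conjugate points of $C\cap L$, with classes $e_i$ and $e_j$, give a mirror $e_i-e_j$ of both $P_+$ and $P_-$.

\begin{lm}\label{lm:good}
The system $R$ is good.
\end{lm}

\begin{proof}
The roots of $R$ in $T_\pm$ are those of (a) and (b). A glued root of $T_\pm$ lies in $(1-c_\mp)\Lambda$. By Theorem~\ref{thm:smith}, its fixed circle then bounds in $X_\mp$. By Lemma~\ref{lm:loop}, the circle of a bridge crosses some component of $\R C_\circ\subset X_\mp$ exactly once. The circle of $s_j$ is $O_j$, which does not separate $X_-$.
\end{proof}

\section{Nodal quintic curves in $\RPP$}\label{ch:deg5}

Each branch of an elliptic node is transversal to $\RPP$ in $\CPP$, and so defines a local orientation of $\RPP$.

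\begin{df}
An \emph{isomorphism} of real nodal quintics $C$ and $C'$ is a pair $(F,f)$, where $F$ is a homeomorphism of $\RPP$ and $f\colon\C C\to\C C'$ is an orientation preserving homeomorphism commuting with $\conj$. We require that $F=f$ on $\R C$, and that $F$ take the local orientation defined by a branch of an elliptic node to the one defined by the image of this branch.

The map $F$ takes a maximal perturbation of $C$ to one of $C'$. The isomorphism is \emph{aligned} if there are axes $L$ and $L'$, for two such perturbations, such that $F(O_j)=O_j'$ for all $j$ and $F(\R L)$ is related to $\R L'$ by isotopies and slides.
\end{df}

\begin{thm}[Rigid isotopy classification of real nodal quintics]\label{thm:main}
Let $C$ and $C'$ be real nodal curves of degree $5$ in $\RPP$, and let $l$ be the number of ovals in a maximal perturbation of $C$.
\begin{enumerate}
\item If $l\leq1$, then $C$ and $C'$ are rigidly isotopic if and only if they are isomorphic.
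\item If $l\geq2$, then they are rigidly isotopic if and only if they admit an aligned isomorphism. The maximal perturbation and the axis of $C$ can be prescribed arbitrarily.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{ss:red} to~\ref{ss:end}.

\subsection{First reductions}\label{ss:red}

A rigid isotopy induces an isomorphism. If $l\geq2$, move a given axis along with the curve so that it keeps passing through centers of the empty ovals among $O_1$, $O_2$. By B\'ezout's theorem it always crosses $J$ once, crosses $O_1$ and $O_2$ twice, and meets nothing else. For a generic motion, its position therefore changes only by slides. The numbering does not change, since no line meets three ovals. This proves that the conditions are necessary.

Suppose next that $l=0$ and that Lemma~\ref{lm:exist} does not apply. If $C$ is non-singular, the statement is contained in \cite{Kha}. If $C$ is reducible, then it has no real nodes, and there are two possibilities.

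First, $C$ may be the union of a line and a quartic without real points. Such quartics form four classes, distinguished by the topology of the conjugation: non-singular quartics, binodal quartics, pairs of real conics, and pairs of conjugate conics (see \cite[\S1]{DI}). Only finitely many real lines are not transversal to a given such quartic. So each of the four classes gives one class of quintics.

Second, $C$ may be the union of a non-singular cubic with connected real point set and a conic without real points. These cubics form a connected set. The conics form a convex set, in which those tangent to a given cubic have codimension $2$. So there is again one class.

In all other cases both curves have axes. If $l\leq1$, cut $\RPP$ along $J$. An axis becomes a chord of the resulting disk with antipodal ends. Up to a homeomorphism that is isotopic to the identity on $\R C$, it is determined by the position of $L\cap J$ among the ends of the bridges, and passing such an end is a slide. Hence the isomorphism can be taken to be aligned in this case too.

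By Lemma~\ref{lm:slide}, we may now assume that $F(\R L)=\R L'$, that $F(H_+)=H_+'$, and that $F$ preserves the numbering. We use the notation of Section~\ref{ss:van} for both curves.

\begin{df}
An isometry $\Psi\colon\Lambda\to\Lambda'$ is \emph{admissible} if it commutes with the real structures, takes $h$, $\lambda$, $P_+$, $P_-$ to $h'$, $\lambda'$, $P_+'$, $P_-'$, and takes the set of the $e_i$ to the set of the $e_i'$ in such a way that the points on $J$, $O_1$, $O_2$ go to points on $J'$, $O_1'$, $O_2'$, respectively.
\end{df}

We will find an admissible isometry with $\Psi(R)=R'$.

\subsection{Inner bridges and imaginary nodes}

\begin{prop}\label{prop:inner}
Some admissible isometry takes each inner bridge of $C$ to the corresponding bridge of $C'$, and the mirrors of each pair of imaginary nodes to the corresponding mirrors up to sign.
\end{prop}

\begin{proof}
{\it Step 1: an intermediate sextic.}
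Let $A^\flat$ be obtained from $C\cup L$ by smoothing, as in $C_\circ$, only the elliptic nodes and the nodes of the outer bridges. Let $Z$ be the plane blown up at the nodes of $A^\flat$. Let $\pi\colon X^\flat\to Z$ be the double covering branched along the strict transform $\widetilde A$. We identify $H_2(X^\flat;\Z)$ with $\Lambda$ so that the exceptional classes are the $e_i$, the inner bridges, and the roots $v,-cv$ of the imaginary nodes. The real structure over $H_+$ then acts as $c^\flat=c\prod\rho_x$, where $x$ runs over the inner bridges in $T_+$. Put $E^\flat=\Lambda^{c^\flat}$. Since $x\cdot E_+\subset2\Z$, we have
\begin{equation}\label{eq:split}
E_+=E^\flat\oplus\bigoplus\nolimits_x\Z x .
\end{equation}

Let $S\subset\Lambda$ be the invariant lattice of the deck involution of $\pi$. It is generated by the exceptional curves and by the curves over the components of $\widetilde A$. A component of degree $n$ gives the class $\frac12(nh-\sum m_pe_p)$, where $e_p$ is the exceptional class over a node $p$ and $m_p$ is the multiplicity of the component at $p$.

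The homeomorphism $f$ extends to the partially smoothed quintics, compatibly with $F$. This is where the condition at the elliptic nodes is used. It preserves the degree of a component, which is determined by its arithmetic genus and by the number of points where it meets the other components. So we can match the imaginary points of $C\cap L$ and $C'\cap L'$ compatibly with the conjugation and with the components. We obtain an isometry $\varphi\colon S\to S'$ commuting with $c^\flat$.

Let $S_-=\{m\in S\mid c^\flat m=-m\}$. Comparing the coefficients at conjugate points of $L$, we see that $S_-$ is generated by the real curves and by the sums of conjugate curves among the above generators. Put
\[
U=\bigl(S_-\cap(1-c^\flat)\Lambda\bigr)/2S_- .
\]
By Theorem~\ref{thm:smith}, an element of $S_-$ gives an element of $U$ exactly when its real locus bounds in $\R X^\flat$. The surface $\R X^\flat$ is the double of a half, and $F$ induces a homeomorphism $\R X^\flat\to\R X'^\flat$ matching the real loci. Hence $\varphi(U)=U'$.

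The map $m=z-c^\flat z\mapsto(z+c^\flat z)/2$ embeds $U$ in $\discr E^\flat$, with $q=-m^2/4$. This embedding determines the primitive hull $N$ of $E^\flat\oplus S_-$ in $\Lambda$. We regard $U$ as a subgroup of $\discr E^\flat$, so that $\varphi\colon U\to U'$ is an isometry. The lattices $E^\flat$ and $E'^\flat$ have the same rank, and their discriminant groups have the same order.

\vskip5pt
{\it Step 2: the characteristic element.}
Suppose that the characteristic element $w$ of $\discr E^\flat$ lies in $U$. We show that $w'=\varphi(w)$, possibly after changing the matching of the imaginary points of $L$.

The class $[\R X^\flat]$ lies in $S/2S$, so $y\cdot c^\flat y$ is even for all $y\in S^\perp$. By Theorem~\ref{thm:smith}, applied to the deck involution, $a\cdot\conj a=0$ for all $a\in H_1(\widetilde A;\Z/2)$. Hence $\R\widetilde A$ bounds a union $\widetilde A_+$ of components of $\widetilde A\setminus\R\widetilde A$. We transport $\widetilde A_+$ to $\widetilde A'$ by $f$, choosing the half of $L'$ so that $F$ preserves the boundary orientation.

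The union of $\widetilde A_+$ with the half covered by $\R X^\flat$ is a cycle modulo $2$ in $Z$, and its pull-back is $[\R X^\flat]$. The coefficient of an exceptional class in this cycle depends only on the picture near the corresponding node. The coefficient of $h$ is then determined by the others, because $h\cdot\lambda=1$ while $[\R X^\flat]\cdot\lambda\equiv\lambda\cdot c^\flat\lambda$ is even. The local pictures for the two curves agree, except perhaps at the imaginary points of $L$, where a discrepancy affects two conjugate points at once.

Therefore $[\R X'^\flat]-\varphi[\R X^\flat]$ is a sum of classes $e_i'+e_j'$ of pairs of conjugate points of $L'$. These classes lie in $U'$, so $w'\in U'$. They have $q=1$ and are orthogonal to each other and to $\varphi(w)$. Since $q(w)=q(w')$ by the equality of signatures, the number of summands is even. If $l\geq1$, there is at most one pair of conjugate points, so $w'=\varphi(w)$.

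If $l=0$, there are two pairs. Here $C$ is irreducible of type~I, and $\R C$ is a pseudoline. By Rokhlin's formula \eqref{eq:rokhlin} below, the two halves of $C$ meet in three pairs of nodes. Since $h\equiv\sum e_i\bmod2S$, the class $[\R X^\flat]$ is a sum of exceptional classes. It contains these three pairs. It does not contain the real point of $C\cap L$, because its product with $\lambda$ is even. The signature of $E^\flat$ is $-8$, so $q(w)=0$ and the total number of pairs in the sum is even. Thus exactly one of the two pairs on $L$ occurs. The same holds for $C'$, and we match the pairs accordingly.

\vskip5pt
{\it Step 3: the lattice $E_+$.}
Step 2 is symmetric in $C$ and $C'$. By Theorems~\ref{thm:nik} and~\ref{thm:witt}, the isometry $U\to U'$ extends to $\discr E^\flat\to\discr E'^\flat$. Using \eqref{eq:split}, extend it to $\discr E_+$ by $x/2\mapsto x'/2$, and lift it to an isometry $\psi_+\colon E_+\to E_+'$ with $\psi_+(P_+)=P_+'$.

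For two conjugate exceptional classes $e$ and $\bar e=-c^\flat e$, the class of the mirror $e-\bar e$ in $\discr E^\flat$ is the element $e+\bar e$ of $U$. Hence $\psi_+$ takes these mirrors, as well as the roots $x$, to vectors congruent to their counterparts modulo $2E_+'$. If $l=0$, the mirrors are independent modulo $2$, because $C$ is irreducible and so no non-empty sum of distinct exceptional classes lies in $2S$. By Lemma~\ref{lm:rigid}, we may assume that $\psi_+(x)=x'$ and $\psi_+(e-\bar e)=\pm(e'-\bar e')$ for all these vectors.

The maps $\psi_+|_{E^\flat}$ and $\varphi|_{S_-}$ agree on $U$, so they define an isometry $N\to N'$. It extends $\psi_+$, commutes with $c$, and matches $h$, $\lambda$, the real exceptional classes and the pairs of conjugate ones.

\vskip5pt
{\it Step 4: the lattice $E_-$.}
The complement $E_-^\perp$ is the primitive hull of $T_+\oplus(M\cap S_-)$, so it lies in $N$. The restriction $E_-^\perp\to E_-'^\perp$ induces an isometry $\discr E_-\to\discr E_-'$.

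Let $y\in E_-$ be a bridge, or the mirror of a pair of imaginary nodes of $C\cup L$. Then $y\in N$. There is a vector $y/2+y_1\in\Lambda$ with $y_1\in E_-^\perp\otimes\Q$, and it lies in $N$ because $N$ is primitive. Hence the induced isometry takes $y/2$ to the class of the counterpart $y'$. By Theorem~\ref{thm:nik} and Lemma~\ref{lm:rigid}, it lifts to $\psi_-\colon E_-\to E_-'$ with $\psi_-(P_-)=P_-'$ and $\psi_-(y)=\pm y'$ for all such $y$.

Gluing $\psi_-$ with the isometry of $E_-^\perp$ gives an isometry $\Psi\colon\Lambda\to\Lambda'$. On $E_+$ it differs from $\psi_+$ at most by reflections in the mirrors $e_i-e_j$, so $\Psi(P_+)=P_+'$. Thus $\Psi$ is admissible and has the required properties.
\end{proof}

\subsection{Outer bridges}

In this section $l\geq3$. Then $E_\pm=T_\pm$, $c=-1$ on $M$, and $g=3$. The arc $J\setminus L$ is a part of the boundary of the component $D$ that contains $O_3,\dots,O_l$. We orient it from the end adjacent to $O_1$ to the end adjacent to $O_2$. If two bridges $b\in T_+$ and $d\in T_-$ both end on $J$, we let $\varepsilon(b,d)$ be the order of their ends on this arc.

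\begin{lm}\label{lm:pos}
The number $j$ of a sphere $s_j$, the two components joined by a bridge, and the order $\varepsilon(b,d)$ depend only on the corresponding classes in $\Lambda$. They are preserved by admissible isometries.
\end{lm}

\begin{proof}
Smooth all the nodes except those of the bridges in question. The second statement of Proposition~\ref{prop:walls} applies to the resulting root system. So any two generic periods of its face are joined by a path along which the quintic moves by a rigid isotopy and the line avoids the nodes. The five intersection points remain real. Therefore each of them stays on its component, and the line can become tangent only to $O_1$ or $O_2$. The listed data are thus constant along the path. An admissible isometry matches the faces, and corresponding periods give projectively equivalent curves with the same halves and the same ovals $O_1$, $O_2$.
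\end{proof}

\begin{prop}\label{prop:outer}
The isometry of Proposition~\ref{prop:inner} can be chosen to take each outer bridge of $C$ to the corresponding bridge of $C'$.
\end{prop}

\begin{proof}
Identify $\Lambda$ with $\Lambda'$ by $\Psi$. By Lemma~\ref{lm:pos}, $s_j=s_j'$ for all $j$. Let $b$ be an outer bridge of $C$ and $b'$ the corresponding bridge of $C'$. They join the same components. If they end on $J$, then $\varepsilon(b,d)=\varepsilon(b',d)$ for every bridge $d\in T_-$ of the two curves that ends on $J$.

Suppose that $b\neq b'$. We construct an admissible automorphism $\theta$ of $\Lambda$ that equals $\rho_{b-b'}$ on $T_+$ and fixes, up to sign, the bridges and mirrors already matched in $T_-$. The bridges and mirrors already matched in $T_+$ are orthogonal to $b$ and $b'$, so $\theta$ fixes them too. Replacing $\Psi$ by $\theta\Psi$ and repeating then proves the proposition.

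If $b$ and $b'$ joined $O_i$ to $O_j$ with $i,j\geq3$, then $b+b'+s_i+s_j$ would be a non-zero vector of non-negative square in the negative definite lattice $B^\perp$. So they join some $O_j$, $j\geq3$, to one of $J$, $O_1$, $O_2$. Each of them has product $1$ with $B$ and with $s_j$, and $B^2=4$. Hence their projections to $\langle B,s_j\rangle^\perp$ have square $-7/4$. For $\beta=b-b'$ this gives
\[
4+2\,b\cdot b'=|\beta^2|\leq7 .
\]
By Theorem~\ref{thm:dpn}, $b\cdot b'$ is even and non-negative, so $b\cdot b'=0$ and $\beta^2=-4$. The same theorem gives $\beta\cdot E_+\subset2\Z$. The reflection $\rho_\beta$ interchanges $b$ and $b'$ and fixes the face of $P_+$ that they define. Hence it preserves $P_+$.

\vskip5pt
{\it Case 1:} $\beta+e_i-e_m\in2\Lambda$ for some $i\neq m$.
Let $\theta$ be the product of the reflections in the two roots $(\beta\pm(e_i-e_m))/2$. It equals $\rho_\beta$ on $T_+$, is trivial on $T_-$, and interchanges $e_i$ and $e_m$. The hyperplane $\beta^\perp$ meets the interior of $P_+$, so it is a wall along which these two points merge. They therefore lie on the same oval, and $\theta$ is admissible.

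\vskip5pt
{\it Case 2:} there is no such pair.
Let $d\in T_-$ be a bridge of the two curves. If there is none, omit $d$ from what follows.

The span of the orthogonal roots $e_1,\dots,e_5,b,b',d$ contains no other roots than these, up to sign. Indeed, another root would be a half sum of four of them, with signs. It would involve both $b$ and $b'$, since $b$ and $d$ span components of $R$, while $b'$ and $d$ span components of $R'$. The other two terms cannot be $e_i$ and $d$, because the product with $\lambda$ must be an integer. They cannot be $e_i$ and $e_m$, by assumption.

A generic period in $P_+\times P_-$ orthogonal to $b$, $b'$, $d$ thus gives a quintic transversal to its line, with exactly these three nodes. By Lemma~\ref{lm:pos}, the three bridges of its perturbation have the ends and the orders described above. The bridges $b$ and $b'$ run in $D$ from $O_j$ to the same arc, which is $J\setminus L$ or the arc of $O_1$ or $O_2$ in $D$. Let $I$ be the segment of this arc between their ends. The two bridges cut off a region of $H_-$ adjacent to $I$. Its double $K\subset X_-$ is bounded by the fixed circles of $b$ and $b'$. By Theorem~\ref{thm:smith}, $\beta=z-c_-z$ for some $z\in\Lambda$. Then $z=(\beta+u)/2$, where $u=z+c_-z\in T_-$.

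We claim that $z\cdot d$ is even. The union of $K$ with a hemisphere of each of the spheres $b$ and $b'$ is a cycle $\bar z$ modulo $2$, with $\bar z+c_-\bar z=\beta$. The class $z-\bar z$ is therefore $c_-$-invariant modulo $2$. Since $d\cdot E_-\subset2\Z$, we have $d\in(1+c_-)\Lambda$, and so $z\cdot d\equiv\bar z\cdot d$. The sphere $d$ is disjoint from the two hemispheres and meets $X_-$ transversally at the two ends of its bridge. Hence $\bar z\cdot d$ is the number of ends of $d$ in $I$. An end of $d$ on $O_1$ or $O_2$ lies outside $D$. An end on $J$ is not in $I$, because $\varepsilon(b,d)=\varepsilon(b',d)$. The claim follows. The argument applies to any solution $z$ of $\beta=z-c_-z$, so one $z$ serves for all $d$.

The number $u^2/4=z^2+1$ is odd. Hence $a\mapsto a+(a\cdot u)\,u/2$ is an isometry of $\discr T_-$. It fixes each $d/2$, because $d\cdot u/2=d\cdot z$ is even. It also fixes the class of each mirror $v-cv$ of a pair of imaginary nodes, because
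\[
(v-cv)\cdot z\equiv(v+cv)\cdot z=\tfrac12(v+cv)\cdot\beta=0\mod2 .
\]
Lift it to an isometry $\psi$ of $T_-$ preserving $P_-$. By Lemma~\ref{lm:rigid}(1), $\psi$ fixes these bridges and mirrors up to sign. Put $\theta=\rho_\beta\oplus\psi\oplus\mathrm{id}$ on $T_+\oplus T_-\oplus M$. For $y\in\Lambda$ we have $y\cdot\beta\equiv y\cdot u\bmod2$, and so
\[
\theta y-y\equiv(y\cdot\beta)\tfrac\beta2+(y\cdot u)\tfrac u2\equiv(y\cdot\beta)\,z\mod T_- .
\]
Thus $\theta$ preserves $\Lambda$, and it is the required automorphism.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:main}}\label{ss:end}

We have an admissible isometry $\Psi$ that matches all the bridges, the spheres $s_j$, and the mirrors of the imaginary nodes. Consider an elliptic node on $L$. Its mirrors $v\pm cv$ are congruent modulo $2\Lambda$ to the sum of the two classes $e_i$ on its oval. Their images are therefore congruent to the corresponding mirrors of $C'$. By Lemma~\ref{lm:rigid}, they are equal to them up to sign.

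So $\Psi$ takes the span of $R$ to the span of $R'$, and $\Psi(R)=R'$. The periods $\Psi(\omega)$ and $\omega'$ lie in $\cF(R')$ and have root system $R'$. By Lemma~\ref{lm:good} and Proposition~\ref{prop:walls}, the curves $C$ and $C'$ are rigidly isotopic. \qed

\subsection{Irreducible curves}

An irreducible curve $C$ is of \emph{type~I} if the real points divide its normalization, and of \emph{type~II} otherwise. In type~I, the choice of one of the two halves orients the real branches and selects a branch at each elliptic node. We call these orientations, together with the resulting local orientations at the elliptic nodes, a \emph{complex orientation}. Let $\sigma$ be the number of imaginary nodes at which the two halves meet. For a quintic, Rokhlin's formula (see \cite{IMR}) reads
\begin{equation}\label{eq:rokhlin}
n_+-n_-+2(\Pi_+-\Pi_-)=n_++n_--6+\sigma .
\end{equation}
Here $n_\pm$ and $\Pi_\pm$ count the positive and negative ovals and injective pairs of the perturbation that respects the complex orientation.

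\begin{coro}\label{coro:irr}
Two irreducible real nodal quintics are rigidly isotopic if and only if they have the same genus and the same type, and some homeomorphism $F$ of $\RPP$ takes one real point set to the other, preserves the complex orientation in type~\textup{I}, and, if $l\geq2$, respects axes and numberings as an aligned isomorphism does.
\end{coro}

\begin{proof}
We must complete $F$ to an isomorphism. The quotient of the normalization by $\conj$ is a connected compact surface with boundary. It has one locally oriented marked point for each elliptic node. For each pair of imaginary nodes it has two marked points, with a relative local orientation. The two quotients have the same Euler characteristic, and $F$ identifies their boundaries.

In type~II they are non-orientable, so this identification extends to a homeomorphism with any prescribed behavior at the marked points. In type~I they are oriented, $F$ respects the orientations, and the values of $\sigma$ agree by \eqref{eq:rokhlin}. So the identification extends again. The extension lifts to the required homeomorphism $f$.
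\end{proof}

\begin{coro}
There are exactly $99$ rigid isotopy classes of irreducible real nodal quintics without hyperbolic nodes, the nine non-singular classes included. They are distributed as follows, where $m$ is the number of pairs of imaginary nodes.
\begin{center}
\begin{tabular}{l|cccc}
 & $m=0$ & $m=1$ & $m=2$ & $m=3$\\ \hline
type \textup{II} & $24$ & $10$ & $3$ & \\
type \textup{I}, nested ovals & $2$ & $2$ & $2$ & \\
type \textup{I}, $l=6$, $\sigma=0$ & $20$ & & & \\
type \textup{I}, $l=4$, $\sigma=0$ & $8$ & $8$ & & \\
type \textup{I}, $l=4$, $\sigma=2$ & & $9$ & & \\
type \textup{I}, $l=2$, $\sigma=2$ & & $3$ & $3$ & \\
type \textup{I}, $l=2$, $\sigma=4$ & & & $4$ & \\
type \textup{I}, $l=0$, $\sigma=6$ & & & & $1$
\end{tabular}
\end{center}
\end{coro}

\begin{proof}
Turning the elliptic nodes into ovals gives a curve of genus $6-2m$ and of the same type. Hence $l\leq5-2m$ in type~II, while in type~I the number $l$ is even and at most $6-2m$. Nested ovals force type~I and determine the complex orientation, with $\sigma=0$, since all lines through the inner oval meet the curve in real points only. Formula \eqref{eq:rokhlin} leaves the other rows of the table and gives the numbers of positive and negative ovals.

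By the classification of non-singular quintics \cite{Kha}, non-nested ovals are in convex position, except in type~I with $l=4$ and $\sigma=0$. In that case a positive oval lies in the triangle formed by three negative ones. In the other cases of type~I with $l\geq4$, the signs alternate \cite{Fie}. By Corollary~\ref{coro:irr}, a class is determined by these data and by the set of the empty ovals that come from elliptic nodes, up to the symmetries of the polygon that preserve the signs in type~I. In type~II this gives $1,2,3,4,6,8$ classes for $l=0,\dots,5$. The same count gives the other entries.

Rational curves with no hyperbolic nodes exist for each of the last six rows \cite{IMR,JP}. All entries without nested ovals are obtained from them by Brusotti's theorem, keeping, opening or erasing each elliptic node and smoothing some imaginary pairs. The nested entries are obtained in the same way from the union of a line, an ellipse without real points on it, and two conjugate lines through a point inside the ellipse.
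\end{proof}

Both parts of the alignment are needed in Theorem~\ref{thm:main}. In the row $l=6$, two elliptic nodes of opposite signs can be adjacent or opposite in the hexagon. The two curves are isomorphic, and the numbering distinguishes them. Jaramillo Puentes \cite{JP} found pairs of isotopic rational quintics, with one pair of imaginary nodes and $\sigma=0$, that are not rigidly isotopic. Their perturbations have one oval inside a triangle of three others, so an isomorphism carries a numbering to a numbering. These pairs are therefore distinguished by the position of the axis.

\end{document}
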